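\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ME}{\mathrm{ME}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Airy}{\mathrm{Airy}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the Superposition of $\beta$-Ensembles and the\\ Tracy--Widom$_\beta$ Distributions for Rational $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dyson conjectured, and Gunson proved, that every second point in the union of two independent $\beta=1$ circular ensembles forms the $\beta=2$ ensemble. We extend this theorem to all rational $\beta$. Let $p,q$ be positive integers, and superimpose independent ensembles with $\beta_1=2p/(p+q)$ and $\beta_2=2q/(p+q)$. We prove that the points of the union whose ranks are multiples of $p+q$ have the same joint law as the points of the $\beta=2p/q$ ensemble whose ranks are multiples of $q$. The retained points come from one ensemble or the other independently of each other and of their positions. This holds exactly for the finite circular, Jacobi, Laguerre and Gaussian ensembles. On the circle we also prove that there are no other identities of this form. At the soft edge we obtain bilinear relations between the Tracy--Widom type distributions at three values of $\beta$. For example, the $\beta=6$ Tracy--Widom law is that of the fourth largest point in a union of the $\beta=3/2$ and $\beta=1/2$ Airy processes. The proof rests on a bilinear identity for Selberg type integrals, which we derive by a monodromy argument.

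\medskip\noindent
\emph{Mathematics Subject Classification:} 60B20; 33C70; 34M35
\end{abstract}

\section{Introduction}

Let $\beta>0$ and let $w$ be a weight on the real line. We write $\ME_{\beta,N}(w)$ for Dyson's $\beta$-ensemble with this weight and $\CE_{\beta,N}$ for the circular $\beta$-ensemble. These are the random configurations of $N$ points whose densities are proportional to
\[
\prod_{j<k}|x_j-x_k|^\beta\prod_{j}w(x_j)\qquad\text{and}\qquad \prod_{j<k}\big|e^{ix_j}-e^{ix_k}\big|^\beta .
\]
For $w(x)=e^{-\beta x^2/4}$, Ram\'irez, Rider and Vir\'ag \cite{RRV} proved that any fixed number of the largest among the points $N^{1/6}(x_j-2\sqrt N)$ converge jointly in law as $N\to\infty$. The limit is the process $\Airy_\beta$, the spectrum of $-H_\beta$, where
\[
H_\beta=-\frac{d^2}{dx^2}+x+\frac{2}{\sqrt\beta}\,b'(x)
\]
acts on the half-line with the Dirichlet condition and $b$ is a Brownian motion. Let $E_\beta(k;t)$ and $F_\beta(k;t)$ be the probabilities that exactly $k$, respectively at most $k$, points of $\Airy_\beta$ exceed $t$. Then $F_\beta(t)=F_\beta(0;t)$ is the Tracy--Widom distribution function.

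For $\beta=1,2,4$ this function is given by the second Painlev\'e transcendent \cite{TW1,TW2}. For general $\beta$, Bloemendal and Vir\'ag \cite{BV} characterized it by a linear PDE. Rumanov \cite{Rum} connected the case $\beta=6$ to Painlev\'e~II, and this connection was studied by Grava, Its, Kapaev and Mezzadri \cite{GIKM} and later in \cite{IP,Li}. Behind these works lies the question of how much of the exact structure of the three classical cases survives at other values of $\beta$. We consider the part of this structure which ties the classical cases to each other.

Denote by $\cup$ the union of two \emph{independent} configurations, and by $\D_r$ the operation of retaining every $r$-th point. On the line we retain the $r$-th, $2r$-th, \dots\ points from the right. On the circle we start from a uniformly chosen point of the configuration. Equalities between ensembles are equalities in law.

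\begin{Theorem}[\cite{Dy,Gu,MD}]
For every $n\ge1$,
\begin{gather}
\D_2(\CE_{1,n}\cup\CE_{1,n})=\CE_{2,n},\label{DG}\\
\D_2(\CE_{1,2n})=\CE_{4,n}.\label{MD}
\end{gather}
\end{Theorem}

Forrester and Rains \cite{FR} found the versions of these identities on the line. At the soft edge they give $F_2(t)=E_1(0;t)^2+2E_1(0;t)E_1(1;t)$ and $F_4(2^{-2/3}t)=F_1(1;t)$, which explains why one transcendent serves all three classical cases. Forrester \cite{For09} extended the decimation identity \eqref{MD} to
\begin{equation}\label{For}
\D_r(\CE_{2/r,\,rn})=\CE_{2r,n}.
\end{equation}
To our knowledge the superposition identity \eqref{DG} has had no extension to other $\beta$; see \cite{For24} for a recent survey. Its proof uses a factorization of the sum over all splittings of the points into two sets, which is special to the first power of the Vandermonde determinant.

We show that \eqref{DG} nevertheless holds, in a suitable form, for every rational $\beta$. Fix positive integers $p,q$ and put
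\begin{equation}\label{par}
m=p+q,\qquad \beta=2\theta=\frac{2p}{q},\qquad \beta_1=2\theta_1=\frac{2p}{m},\qquad \beta_2=2\theta_2=\frac{2q}{m}.
\end{equation}
Thus $\beta_1+\beta_2=2$ and $\beta=2\beta_1/\beta_2$. The \emph{label} of a point in a union is the number, 1 or 2, of the ensemble from which it comes.

\begin{Theorem}\label{circ}
For all positive integers $p,q,n$,
\begin{equation}\label{main}
\D_{p+q}\big(\CE_{\beta_1,\,qn}\cup\CE_{\beta_2,\,pn}\big)=\D_q\big(\CE_{\beta,\,qn}\big).
\end{equation}
The labels of the retained points are independent of each other and of the positions of the retained points, and each equals $1$ with probability $q/m$.
\end{Theorem}

The case $p=q=1$ is \eqref{DG}. For $q=1$ the right-hand side is not decimated, so every ensemble with even $\beta$ is obtained from a superposition. For instance,
\[
\CE_{4,n}=\D_3\big(\CE_{4/3,n}\cup\CE_{2/3,2n}\big),\qquad \CE_{6,n}=\D_4\big(\CE_{3/2,n}\cup\CE_{1/2,3n}\big).
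\]
The choices $(p,q)=(r,1)$ and $(1,r)$ have the same left-hand side, so \eqref{main} also contains \eqref{MD} and \eqref{For}. The list \eqref{main} is complete.

\begin{Theorem}\label{conv}
Let $\beta_1,\beta_2,\beta$ be arbitrary positive real numbers and let $k_1,k_2,r$ be positive integers. Suppose that
\[
\D_{k_1+k_2}\big(\CE_{\beta_1,k_1n}\cup\CE_{\beta_2,k_2n}\big)=\D_r\big(\CE_{\beta,rn}\big)\qquad\text{for all }n\ge1.
\]
Then, after interchanging the two ensembles if necessary, $k_1=r$ and \eqref{par} holds with $q=k_1$, $p=k_2$.
\end{Theorem}

On the line, let $(v,\sigma)$ be one of the Jacobi, Laguerre and Gaussian pairs
\[
\big(x^{\lambda_0}(1-x)^{\lambda_1},\ x(1-x)\big),\qquad \big(x^{\lambda_0}e^{-x},\ x\big),\qquad \big(e^{-x^2/2},\ 1\big),
\]
on $(0,1)$, $(0,\infty)$ and $\mathbb R$ respectively, where $\lambda_0,\lambda_1>\max(p,q)$. Put
\begin{equation}\label{weights}
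w=v^{1/q}\sigma^{-2},\qquad w_1=v^{1/m}\sigma^{\theta_1-2},\qquad w_2=v^{1/m}\sigma^{\theta_2-2}.
\end{equation}

\begin{Theorem}\label{line}
Let $n\geq1$ and $N=q(n+1)-1$. Then
\begin{equation}\label{mainline}
\D_{p+q}\big(\ME_{\beta_1,N}(w_1)\cup\ME_{\beta_2,\,p(n+1)}(w_2)\big)=\D_q\big(\ME_{\beta,N}(w)\big),
\end{equation}
and the labels are distributed as in Theorem~\ref{circ}.
\end{Theorem}

The soft edge limit of the Gaussian case is the following.

\begin{Theorem}\label{edge}
One has
\begin{equation}\label{mainedge}
\D_{p+q}\big(p^{2/3}\Airy_{\beta_1}\cup q^{2/3}\Airy_{\beta_2}\big)=\D_q\big(p^{2/3}\Airy_{\beta}\big),
\end{equation}
and the labels are distributed as in Theorem~\ref{circ}. In particular,
\begin{gather}
F_\beta\big(q-1;p^{-2/3}t\big)=\sum_{k+l<m}E_{\beta_1}\big(k;p^{-2/3}t\big)\,E_{\beta_2}\big(l;q^{-2/3}t\big),\label{bil1}\\
dF_\beta\big(q-1;p^{-2/3}t\big)=\frac mq\sum_{k+l=m-1}E_{\beta_2}\big(l;q^{-2/3}t\big)\,dF_{\beta_1}\big(k;p^{-2/3}t\big),\label{bil2}
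\end{gather}
the latter as measures in $t$.
\end{Theorem}

For $q=1$ these are formulae for the Tracy--Widom function itself at every even $\beta$. The function studied in \cite{GIKM,Rum} is
\[
F_6\big(3^{-2/3}t\big)=\sum_{k+l\le3}E_{3/2}\big(k;3^{-2/3}t\big)\,E_{1/2}(l;t).
\]
For $(p,q)=(2,1)$, equation \eqref{bil1} evaluates a bilinear combination of the $\beta=4/3$ and $\beta=2/3$ gap probabilities in terms of Painlev\'e~II.

\begin{Remark}
The three values of $\beta$ in \eqref{par} were suggested by the blow-up equations of Nakajima and Yoshioka \cite{NY}. These relate the parameters $(\epsilon_1,\epsilon_2)$, $(\epsilon_1,\epsilon_2-\epsilon_1)$ and $(\epsilon_1-\epsilon_2,\epsilon_2)$; here $(\epsilon_1,\epsilon_2)=(p,-q)$. Bershtein, Feigin and Litvinov \cite{BFL} interpreted those equations in conformal field theory, and the case $p=q$ was applied to Painlev\'e tau functions in \cite{BS}. The function $G$ of Section~\ref{S4} is modelled on the product of two degenerate fields which appears in \cite{BFL}. No result of these papers is used below. Evaluating a multiple integral through its monodromy and its growth is also the method of \cite{For09}.
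\end{Remark}

The proof begins with the labels. Sections~\ref{S2}--\ref{S4} establish a bilinear identity which says that the labels are independent, even after the characteristic polynomial of the first ensemble has been inserted in the average. In Section~\ref{S5} we deduce that the averaged characteristic polynomials on the two sides of \eqref{mainline} solve the same linear PDE. Section~\ref{S6} shows that they are the same solution. Theorems~\ref{edge} and~\ref{conv} are proved in Sections~\ref{S7} and~\ref{S8}.

\section{A Fuchsian system for Selberg type integrals}\label{S2}

We treat the line and the circle together, putting
\[
S(u)=u,\quad \chi=1\quad\text{(line)},\qquad\qquad S(u)=2\sin\frac u2,\quad\chi=0\quad\text{(circle)},
\]
and $\Delta(x)=\prod_{a<b}|S(x_a-x_b)|$. Fix $n\ge1$ and \emph{nodes} $t_0<\dots<t_{n+1}$. On the circle $t_{n+1}=t_0+2\pi$ is identified with $t_0$. There are thus $n+1+\chi$ nodes and $n+1$ \emph{gaps} $(t_i,t_{i+1})$. For a vector $k=(k_0,\dots,k_n)$ of nonnegative integers with sum $|k|=K$, let $C_k$ be the set of $x_1<\dots<x_K$ having $k_i$ points in $(t_i,t_{i+1})$. Consider
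\begin{equation}\label{U}
\int_{C_k}U(x)\,dx,\qquad U(x)=\Delta(x)^{2\vartheta}\prod_a\Big(S(\zeta-x_a)^\nu\prod_r|S(x_a-t_r)|^{\alpha_r}\Big),
\end{equation}
where $\vartheta>0$, $\nu\in\{0,1\}$, $\operatorname{Re}\alpha_r>-1$, and $\zeta$ is a real parameter different from the nodes.

Use the variables $t_r$ on the line and $e^{it_r}$ on the circle. A function of the nodes is of \emph{Nilsson class} if it continues analytically along every path on which these variables stay distinct (and nonzero, on the circle), and its branches span a finite-dimensional space and have moderate growth. This class is closed under sums and products. We use its standard local description \cite[Ch.~II]{De}. If the singular set in a polydisc, possibly at infinity, lies in $\{\xi_1\cdots\xi_d=0\}$, then every branch there is a finite sum of terms
\begin{equation}\label{nil}
\xi_1^{e_1}\cdots\xi_d^{e_d}\,(\log\xi_1)^{h_1}\cdots(\log\xi_d)^{h_d}\times(\text{holomorphic function}).
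\end{equation}

The integrals \eqref{U} are governed by a Knizhnik--Zamolodchikov system \cite{Ao1,SV}. We recall the short derivation, first on the line. Let $\widetilde U$ be $U$ with $\nu=0$ and with exponents $\alpha_r+1$, and let $\omega_r(x)=1/(x-t_r)$. For a multi-index $\rho=(\rho_1,\dots,\rho_K)$ put
\[
\Phi_\rho=\int\widetilde U(x)\prod_a\omega_{\rho_a}(x_a)\,dx,
\]
the domain being the symmetrization of $C_k$. The partial fraction expansion of $(\zeta-x)^\nu/\prod_r(x-t_r)$ expresses \eqref{U} as a linear combination of the $\Phi_\rho$. The coefficients are polynomials in $\zeta$, $t_r$ and $1/(t_r-t_s)$.

To differentiate $\Phi_\rho$ in $t_s$, apply $\partial_{t_s}+\sum_{a:\rho_a=s}\partial_{x_a}$ to the integrand. There are no boundary terms when the $\alpha_r$ are large, and the resulting identity extends to $\operatorname{Re}\alpha_r>-1$ by analyticity. The terms produced contain $\omega_s(x_a)\omega_r(x_a)$ or $\omega_s(x_a)\omega_r(x_b)/(x_a-x_b)$ with $r\ne s$. After symmetrization in $x_a,x_b$ they are reduced by
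\[
\omega_s\omega_r=\frac{\omega_s-\omega_r}{t_s-t_r},\qquad
\frac{\omega_s(x)\omega_r(y)-\omega_s(y)\omega_r(x)}{x-y}=-\frac{(\omega_s-\omega_r)(x)\,(\omega_s-\omega_r)(y)}{t_s-t_r}.
\]
Hence
\[
\frac{\partial\Phi}{\partial t_s}=\sum_{r\ne s}\frac{\Omega_{sr}}{t_s-t_r}\,\Phi,
\]
where the matrices $\Omega_{sr}$ do not depend on the nodes and are affine in the $\alpha_r$. A solution of such a system is determined by its value at one point and continues along every path avoiding the poles. It has moderate growth by Gronwall's inequality, and it depends holomorphically on parameters.

On the circle we pass to the variables $e^{ix_a}$, $e^{it_r}$, $e^{i\zeta}$. Up to a monomial factor, \eqref{U} becomes an integral of the same algebraic form over arcs, with one more singular point fixed at the origin, and the same computation applies. We have obtained the following statement.

\begin{Proposition}\label{nilsson}
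The integral \eqref{U} is a polynomial in $\zeta$ (in $e^{\pm i\zeta/2}$ on the circle) with coefficients of Nilsson class. Its continuation along any fixed path is holomorphic in the $\alpha_r$ for $\operatorname{Re}\alpha_r>-1$.
\end{Proposition}

\section{Local analysis of an auxiliary function}\label{S3}

Let $0<\vartheta<1$. For non-real $z$ put
\begin{equation}\label{f}
f(z)=\int_{C_k}U(x)\prod_aS(x_a-z)^{-\vartheta}\,dx,
\end{equation}
with any continuous choice of branch in each half-plane. Since $\vartheta<1$, this function extends continuously to each gap from either side. Its boundary values are linear combinations of integrals \eqref{U} having $z$ as an additional node, with exponent $-\vartheta$. So Proposition~\ref{nilsson} applies to $f$. We need its behavior at infinity and at the nodes.

Put $c=S'/S$, $\varkappa=(1-\chi)/4$ and $A=\nu+\sum\alpha_r$. In the differential equations below we count $\zeta$ among the $t_r$, with exponent $\nu$. We have $c'=-c^2-\varkappa$, and $c(u_1)c(u_2)+c(u_2)c(u_3)+c(u_3)c(u_1)=\varkappa$ when $u_1+u_2+u_3=0$. Let $W$ be the integrand of \eqref{f} and $c_a=c(z-x_a)$. These relations give
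\begin{multline*}
\frac1W\sum_a\partial_{x_a}(c_aW)=(1+\vartheta)\sum_ac_a^2+\vartheta\sum_{a\ne b}c_ac_b\\
+\sum_r\alpha_rc(z-t_r)\sum_a\big(c_a+c(x_a-t_r)\big)+\varkappa K\big(1+\vartheta(K-1)+A\big).
\end{multline*}
Multiply by $W$ and integrate, first for large $\alpha_r$. The left-hand side gives zero. The first two sums give $f_{zz}/\vartheta-\varkappa Kf$, and the third gives $-\sum_rc(z-t_r)(\alpha_rf_z/\vartheta+f_{t_r})$. Therefore
\begin{equation}\label{bpz}
f_{zz}-\sum_rc(z-t_r)\big(\alpha_rf_z+\vartheta f_{t_r}\big)+\varkappa\vartheta K\big(\vartheta(K-1)+A\big)f=0,
\end{equation}
and by analyticity this holds for $\operatorname{Re}\alpha_r>-1$. It is an equation of Belavin--Polyakov--Zamolodchikov type \cite{BPZ}; cf.\ also \cite{Ka}.

We shall use the following Frobenius argument twice. Let $s$ be a local coordinate and $\partial=s\,\partial/\partial s$. Suppose that a finite sum $f$ of terms $s^e(\log s)^h\times(\text{holomorphic function of }s,t)$ satisfies
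\begin{equation}\label{euler}
(\partial-e_1)(\partial-e_2)f=s\,\mathcal Rf,\qquad e_1-e_2\notin\mathbb Z,
\end{equation}
where $\mathcal R$ is a differential operator in $\partial$ and the $\partial_{t_r}$ with holomorphic coefficients. The terms of $f$ whose exponents lie in one class modulo $\mathbb Z$ form a solution. Its lowest order part is annihilated by the left-hand side of \eqref{euler}, so it is $s^{e_1}$ or $s^{e_2}$ times a function of $t$. The coefficient of the highest power of $\log s$ in this class is also a solution, and so it starts at the same order. Hence that highest power is zero. It follows that $f=s^{e_1}f_1+s^{e_2}f_2$ with $f_1,f_2$ holomorphic. Each summand is a solution, and \emph{it is determined by its leading coefficient, regarded as a function of $t$.}

Consider first infinity. Put $\xi=z$ on the line and $\xi=e^{-iz/2}$ on the circle. Translation invariance gives $\sum_rf_{t_r}=-f_z$. On the line, homogeneity gives $\sum_rt_rf_{t_r}=K(1+A+\vartheta(K-2))f-zf_z$. These relations and \eqref{bpz} hold for every branch of $f$. Substitute them in \eqref{bpz}, using $c(z-t)=z^{-1}+tz^{-2}+O(z^{-3})$ on the line and $c(z-t)=-i/2+O(\xi^{-2})$ on the circle. The result has the form \eqref{euler} with $s=1/\xi$, and its indicial roots give the next statement.

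\begin{Proposition}\label{infty}
Put $e'=-\vartheta K$ and $e''=A+\vartheta(K-1)+\chi(1-\vartheta)$. If $e'-e''\notin\mathbb Z$, then near $\xi=\infty$ every branch of $f$ has the form $\xi^{e'}f_1+\xi^{e''}f_2$, with $f_1,f_2$ holomorphic at $\xi=\infty$.
\end{Proposition}

Next consider a node $t_i$, where $1\le i\le n$ on the circle. Put
\[
s=z-t_i,\qquad \delta=\alpha_i+1-\vartheta .
\]
For small non-real $s$ we fix the branch of \eqref{f} by
\begin{equation}\label{fk}
f_k(z)=\int_{C_k}U(x)\prod_a|S(x_a-t_i)|^{-\vartheta}\,\phi(x_a)\,dx,\qquad \phi(x)=\Big(\frac{S(x-z)}{S(x-t_i)}\Big)^{-\vartheta}.
\end{equation}
Here and below powers take their principal values. Let $e_-$ and $e_+$ be the unit vectors corresponding to the gaps on the left and on the right of $t_i$.

\begin{Proposition}\label{local}
Let the $\alpha_r$ be real and $\delta\notin\mathbb Z$. There are functions $\cA_k(s)$ for $|k|=K$ and $\cB_k(s)$ for $|k|=K-1$, holomorphic at $s=0$ and real for real $s$, such that in both half-planes
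\begin{equation}\label{loc}
f_k=\cA_k+\gamma\big(s^\delta\cB_{k-e_-}+(-s)^\delta\cB_{k-e_+}\big),\qquad \gamma=\frac{\Gamma(-\delta)\Gamma(\delta+\vartheta)}{\Gamma(\vartheta)}.
\end{equation}
A term $\cB_{k-e_\pm}$ is zero if its index has a negative entry or if the corresponding gap does not exist. Moreover,
\begin{gather}
\cB_k(0)=S(\zeta-t_i)^\nu\prod_{r\ne i}|S(t_i-t_r)|^{\alpha_r}\int_{C_k}U(x)\prod_a|S(x_a-t_i)|^{\vartheta}\,dx,\label{B0}\\
\cA_k(0)=\int_{C_k}U(x)\prod_a|S(x_a-t_i)|^{-\vartheta}\,dx\qquad\text{if }\delta>0.\label{A0}
\end{gather}
\end{Proposition}

To prove this, note that in the coordinates $(s,t)$ equation \eqref{bpz} has the form \eqref{euler} with exponents $0$ and $\delta$. Thus $f_k=\cA^\pm+s^\delta\cB^\pm$ for $\pm\Im s>0$.

We compute the leading coefficients first for $0<\delta<1$, letting $s\to0$ along the imaginary axis. There $|\phi(x)-1|\le C\min(1,|s|/|x-t_i|)$, and the remaining factor in \eqref{fk} has exponent $\delta-1$ at $t_i$. Expand $\prod_a(1+(\phi(x_a)-1))$. The constant term gives \eqref{A0}. The terms containing two or more factors $\phi-1$ are $O(|s|^{2\delta})$. In the linear terms we rescale $x_a-t_i$ by $|s|$ and use dominated convergence together with
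\[
\int_0^\infty u^{\delta-1}\Big(\big(1\pm s/u\big)^{-\vartheta}-1\Big)du=\gamma\,(\pm s)^\delta .
\]
The upper sign corresponds to $x_a<t_i$ and the lower sign to $x_a>t_i$. Writing $b_k$ for the right-hand side of \eqref{B0}, we find
\begin{equation}\label{lead}
\cA^+(0)=\cA^-(0),\qquad \cB^\pm(0)=\gamma\big(b_{k-e_-}+e^{\mp i\pi\delta}b_{k-e_+}\big).
\end{equation}

Continuation of $f_k$ once around $s=0$ changes it by $(e^{2\pi i\delta}-1)s^\delta\cB^\pm$. By Proposition~\ref{nilsson} and Cauchy's formula, $\cA^\pm(0)$ and $\cB^\pm(0)$ are therefore holomorphic in $\alpha_i$ on the connected set $\{\operatorname{Re}\alpha_i>-1,\ \delta\notin\mathbb Z\}$. So \eqref{lead} holds on this set, and \eqref{A0} holds for $\delta>0$.

Since leading coefficients determine solutions, $\cA^+=\cA^-$. Since $\sin\pi\delta\ne0$, suitable linear combinations of $s^\delta\cB^+$ and $s^\delta\cB^-$ are solutions of \eqref{bpz} with leading coefficients $b_{k-e_-}$ and $b_{k-e_+}$. By uniqueness again, each of them depends only on its index, vanishes if its leading coefficient does, and has real coefficients. The same argument shows that $\cA_k$ is real. This proves Proposition~\ref{local}.

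\section{The bilinear identity}\label{S4}

We now couple two integrals. Let $U(x)$ be the integrand \eqref{U} with parameters $(\theta_1,\alpha_r,\nu)$, and let $U'(y)$ be the one with parameters $(\theta_2,\alpha'_r,0)$. In this section primes refer to the second integral. All the exponents are real and greater than $-1$. Since $\theta_1+\theta_2=1$, the local exponents at $t_r$ are
\[
\delta_r=\alpha_r+\theta_2,\qquad \delta'_r=\alpha'_r+\theta_1 .
\]
We assume that $\delta_r-\delta_r'\in\{1,-1,0\}$ for every $r$, and denote by $n_+,n_-,n_0$ the numbers of nodes of these three kinds. Nodes of the last kind are called \emph{neutral}. Let $K,L\ge1$ satisfy
\begin{equation}\label{hyp}
K+L=(n+1)(m-1)+1,\qquad K+n_++\nu\le q(n+1),\qquad L+n_-\le p(n+1).
\end{equation}
On the circle we assume in addition that $\nu+n_0$ is odd.

Fix a neutral node $t_j$ and define the one-particle weights with this node removed,
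\[
u(x)=S(\zeta-x)^\nu\prod_{r\ne j}|S(x-t_r)|^{\alpha_r}\prod_{\substack{r\ne j\\ t_r\ \mathrm{neutral}}}\sgn S(x-t_r),\qquad u'(y)=\prod_{r\ne j}|S(y-t_r)|^{\alpha'_r}.
\]
With $\mathbf m=(m-1,\dots,m-1)$, put
\[
J(K_1,K_2;\mu_1,\mu_2)=\sum\int_{C_k\times C_l}\Delta(x)^{2\theta_1}\Delta(y)^{2\theta_2}\prod_au(x_a)|S(x_a-t_j)|^{\mu_1}\prod_bu'(y_b)|S(y_b-t_j)|^{\mu_2}\,dx\,dy .
\]
The sum is over $|k|=K_1$, $|l|=K_2$ with $k+l=\mathbf m$, so every gap contains $m-1$ points in total.

\begin{Proposition}\label{key}
Under the above assumptions, with $(\alpha_j,\alpha'_j)=(\theta_1,\theta_2)$,
\begin{equation}\label{keyeq}
p\,u(t_j)\,J(K-1,L;2\theta_1,0)=q\,u'(t_j)\,J(K,L-1;0,2\theta_2).
\end{equation}
\end{Proposition}

The rest of this section is the proof. We first perturb each pair $(\alpha_r,\alpha_r')$, including $r=j$, by adding the same small number to both entries, so that all the $\delta_r$ and their sum become irrational. The perturbation is removed at the end.

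For $z$ in a gap, define
\begin{equation}\label{G}
G(z)=\int U(x)\,U'(y)\prod_{a=1}^K\frac{\epsilon(x_a)\sgn S(x_a-z)}{|S(x_a-z)|^{\theta_1}}\prod_{b=1}^L\frac1{|S(y_b-z)|^{\theta_2}}\;\sin(\pi\theta_2M)\,dx\,dy .
\end{equation}
Here $\epsilon(x)$ is the product of $\sgn S(x-t_r)$ over all neutral nodes. The integration is over ordered $x$ and ordered $y$ having $m$ points in total in the gap containing $z$, and $m-1$ in every other gap. The integer $M$ is the number of points between $z$ and the left end of its gap. On the circle the parity assumption makes the integrand $2\pi$-periodic in every $x_a$. We may therefore cut the circle at any node, so that Proposition~\ref{local} is available at every node. Also $G(z+2\pi)=(-1)^KG(z)$. We shall show that $G\equiv0$.

\medskip\noindent\emph{Behavior at a node.}
Fix $t_i$, and write $s=z-t_i$, $\delta=\delta_i$, $\delta'=\delta_i'$. Let $f_k$ and $g_l$ be the functions \eqref{fk} built from $U$ and $U'$. Let $M_1$ and $M_2$ be the numbers of $x$'s and of $y$'s between $t_i$ and $z$, taken with the sign of $s$. The factors $\phi$ in $f_k(z-i0)\,g_l(z+i0)$ have the total phase
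\[
e^{-i\pi\theta_1M_1+i\pi\theta_2M_2}=(-1)^{M_1}e^{i\pi\theta_2(M_1+M_2)}.
\]
For $s>0$ we have $M=M_1+M_2$. For $s<0$ we have $M=m+M_1+M_2$, and $\theta_2m=q$ is an integer. This is where the rationality of $\beta$ is essential. Hence, for $\pm s>0$,
\begin{equation}\label{GIm}
G(z)=(\pm1)^q\sum_{k+l=\mathbf m+e_\pm}\eta(k)\,\Im\big[f_k(z-i0)\,g_l(z+i0)\big],
\end{equation}
where $|k|=K$, $|l|=L$, and $\eta(k)$ is the value on $C_k$ of $\prod_a\epsilon(x_a)\sgn S(x_a-t_i)$.

Let $\eta_\pm$ be the values of $\epsilon(x)\sgn S(x-t_i)$ on the two sides of $t_i$, so that $\eta(k+e_\pm)=\eta_\pm\eta(k)$. These two values agree exactly when $t_i$ is neutral. Therefore
\begin{equation}\label{sign}
\frac{\eta_-}{\eta_+}=(-1)^{\delta-\delta'}=\frac{\sin\pi\delta}{\sin\pi\delta'}.
\end{equation}
From \eqref{loc} and $\sin\pi(\delta-\delta')=0$ we get, for $\pm s>0$,
\begin{align*}
\pm\Im\big[f_k(z-i0)\,g_l(z+i0)\big]={}&\gamma\sin\pi\delta\,|s|^\delta\,\cB_{k-e_\pm}\cA'_l-\gamma'\sin\pi\delta'\,|s|^{\delta'}\cA_k\cB'_{l-e_\pm}\\
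&+\gamma\gamma'|s|^{\delta+\delta'}\big(\sin\pi\delta\;\cB_{k-e_\pm}\cB'_{l-e_\mp}-\sin\pi\delta'\;\cB_{k-e_\mp}\cB'_{l-e_\pm}\big).
\end{align*}
The second line disappears from the sum \eqref{GIm}. Indeed, each product $\cB_{\tilde k}\cB'_{\tilde l}$ with $\tilde k+\tilde l=\mathbf m-e_\mp$ arises twice, with total coefficient proportional to $\eta_\pm\sin\pi\delta-\eta_\mp\sin\pi\delta'$. This is zero by \eqref{sign}. At the two end nodes on the line, the second line vanishes term by term.

Introduce the functions
\[
R_1=\gamma\sin\pi\delta\sum_{k+l=\mathbf m}\eta(k)\,\cB_k\cA'_l,\qquad R_2=\gamma'\sin\pi\delta'\sum_{k+l=\mathbf m}\eta(k)\,\cA_k\cB'_l,
\]
which are holomorphic at $s=0$. By \eqref{sign} we have $\eta_\pm|s|^{\delta-\delta'}=\eta_+s^{\delta-\delta'}$ for $\pm s>0$, and so
\begin{equation}\label{Gloc}
G(z)=(\pm1)^{q+1}|s|^{\delta'}\big(\eta_+s^{\delta-\delta'}R_1(s)-R_2(s)\big),\qquad \pm s>0 .
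\end{equation}

\medskip\noindent\emph{Absence of monodromy.}
Put $d_r=\min(\delta_r,\delta'_r)$ and
\[
H(z)=\pm\,G(z)\prod_r|S(z-t_r)|^{-d_r}.
\]
By \eqref{Gloc}, the sign can be chosen gap by gap so that $H$ is holomorphic in a neighborhood of $[t_0,t_{n+1}]$. On the circle, $H$ is holomorphic in a neighborhood of $\mathbb R$ and $H(z+2\pi)=\pm H(z)$. By Proposition~\ref{nilsson}, $H$ continues along every path in $\mathbb C$ which avoids the nodes (and their translates by $2\pi\mathbb Z$, on the circle). Every closed path of this kind can be deformed into the above neighborhood. Therefore $H$ is entire.

\medskip\noindent\emph{Behavior at infinity.}
By \eqref{GIm}, $G$ is a linear combination of products of a branch of $f_k$ and a branch of $g_l$. By Proposition~\ref{infty}, $H$ is then a sum of four terms $\xi^e\times(\text{holomorphic function at }\xi=\infty)$. Two of the exponents are $\pm\sum d_r$ plus rational numbers, and hence irrational. These terms drop out, because $H$ is a single-valued function of $\xi$.

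To compute the other two exponents we use $\sum\alpha_r=\sum\delta_r-(n+1+\chi)\theta_2$ and $K+L+n=(n+1)m$. The first is
\[
\nu+\sum\alpha_r+\theta_1(K-1)+\chi\theta_2-\theta_2L-\sum d_r=K+n_++\nu-1-q(n+1),
\]
and in the same way the second is $L+n_--1-p(n+1)$. Both are negative by \eqref{hyp}, so $H\to0$ as $\xi\to\infty$. On the circle we also have $H\to0$ as $\Im z\to-\infty$, because $H$ is real on $\mathbb R$. By Liouville's theorem, $H\equiv0$.

\medskip
We now take $i=j$ in \eqref{Gloc}. Then $\delta=\delta'$ is close to $1$, and $\eta_+R_1(0)=R_2(0)$. Formulae \eqref{B0}, \eqref{A0} and the definition of $\gamma$ turn this into
\[
\frac{\Gamma(\delta+\theta_1)}{\Gamma(\theta_1)}\,u(t_j)J(K-1,L;\alpha_j+\theta_1,\alpha_j'-\theta_2)=\frac{\Gamma(\delta+\theta_2)}{\Gamma(\theta_2)}\,u'(t_j)J(K,L-1;\alpha_j-\theta_1,\alpha_j'+\theta_2).
\]
Both sides are continuous in the exponents. When the perturbation is removed, $\delta\to1$ and the two prefactors tend to $\theta_1$ and $\theta_2$. This proves \eqref{keyeq}.

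\section{A linear PDE for the averaged characteristic polynomial}\label{S5}

In this section and the next we prove \eqref{mainline}, with $N=q(n+1)-1$, in two cases. The first is the Jacobi case with $\lambda_0,\lambda_1\ge2m$. The second is the \emph{Cauchy case}
\begin{equation}\label{cauchy}
\sigma=1+x^2,\qquad v=\sigma^{q-pN},\qquad x\in\mathbb R .
\end{equation}
Here \eqref{weights} gives $w=\sigma^{-1-\theta N}$, $w_1=\sigma^{-1-\theta_1N}$ and $w_2=\sigma^{-1-\theta_2(p(n+1)-1)}$. Substitute $x=-\cot(\varphi/2)$, $0<\varphi<2\pi$. The ensembles with weights $w$ and $w_1$ become $\CE_{\beta,q(n+1)}$ and $\CE_{\beta_1,q(n+1)}$, each with one point fixed at $\varphi=0$. The ensemble with weight $w_2$ becomes $\CE_{\beta_2,p(n+1)}$.

Let $a_1<\dots<a_n$ be the retained points on the left-hand side of \eqref{mainline}, and let $\kappa\in\{1,2\}^n$ be their labels. The union has $m(n+1)-1$ points, so $a_j$ is its $mj$-th point from the left. Let $P(\zeta)=\prod_{b=1}^N(\zeta-x_b)$ be the characteristic polynomial of the first ensemble. Define the densities
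\[
\Psi_\kappa(\zeta,a)\,da=\mathbb E\big[P(\zeta);\ \text{retained points in }da,\ \text{labels }\kappa\big],\qquad \Psi=\sum_\kappa\Psi_\kappa .
\]

Fix $j$ and the labels $\kappa_r$ for $r\ne j$. We apply Proposition~\ref{key} with $\nu=1$, taking the retained points as the nodes $t_1,\dots,t_n$. For $r\neq j$ we put $(\alpha_r,\alpha'_r)=(2\theta_1,0)$ if $\kappa_r=1$, and $(0,2\theta_2)$ if $\kappa_r=2$. Then $\delta_r-\delta_r'$ equals $1$ and $-1$, respectively. We take $K=N-n_+$ and $L=p(n+1)-n_-$, so that \eqref{hyp} holds. The remaining nodes are chosen as follows.
\begin{itemize}
\item In the Jacobi case $t_0=0$ and $t_{n+1}=1$ carry the exponents of $w_1$ and $w_2$, and both are neutral. Their signs contribute $(-1)^K$ to each side of \eqref{keyeq}.
\item In the Cauchy case we work on the circle, with $t_0=0$ and $(\alpha_0,\alpha_0')=(2\theta_1-1,0)$. This node is neutral, and $\nu+n_0=3$ is odd. If $\zeta=-\cot(\tilde\zeta/2)$, then $S(\tilde\zeta-\varphi)/S(\varphi)=\sin(\tilde\zeta/2)\,(\zeta-x)$. So, with $\tilde\zeta$ as the parameter in \eqref{U}, the integrand contains both $P(\zeta)$ and the repulsion $|S(\varphi)|^{2\theta_1}$ from the fixed point.
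\end{itemize}
Up to a common factor, $u(t_j)J(K-1,L;2\theta_1,0)$ is then $\Psi_\kappa$ with $\kappa_j=1$, and $u'(t_j)J(K,L-1;0,2\theta_2)$ is $\Psi_\kappa$ with $\kappa_j=2$. By \eqref{keyeq} they are in the ratio $q:p$. Since this holds for every $j$ and every choice of the other labels,
\begin{equation}\label{labels}
\Psi_\kappa=\Big(\frac qm\Big)^{\#\{j:\,\kappa_j=1\}}\Big(\frac pm\Big)^{\#\{j:\,\kappa_j=2\}}\,\Psi .
\end{equation}
The coefficient of $\zeta^N$ in \eqref{labels} is the assertion about the labels.

Next we integrate by parts, as in Aomoto's evaluation of $\mathbb E P$ \cite{Ao2}. The weights \eqref{weights} satisfy
\[
q\,\frac{(\sigma w)'}{w}=m\,\frac{(\sigma w_1)'}{w_1}=\frac{\sigma v'}{v}-q\sigma'=:\tau,
\]
and $\tau$ is a polynomial of degree one. Also $q\theta=m\theta_1=p$. Let $\sigma_2=\pm1$ and $\tau_1$ be the leading coefficients of $\sigma$ and $\tau$, and put
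\[
\cL=p\,\sigma(\zeta)\,\partial_\zeta^2+\tau(\zeta)\,\partial_\zeta,\qquad \Lambda_d=p\sigma_2\,d(d-1)+\tau_1d .
\]
Then $\cL\zeta^d=\Lambda_d\zeta^d$ plus terms of lower degree. In the Jacobi case $\Lambda_d=-pd(d-1)-(\lambda_0+\lambda_1-2q)d$, and in the Cauchy case $\Lambda_d=pd(d-1-2N)$. In both cases $\Lambda_0,\dots,\Lambda_N$ are distinct.

Let $\psi(a)$ be a test function, and let $\varrho(x,y)$ be the joint density of the two ensembles. Then
\[
\sum_{b=1}^N\int\partial_{x_b}\Big[\sigma(x_b)\frac{P(\zeta)}{\zeta-x_b}\,\psi(a)\,\varrho(x,y)\Big]dx\,dy=0 .
\]
Indeed, the bracket vanishes at $x_b=0,1$ in the Jacobi case and is $O(|x_b|^{-2\theta_1})$ in the Cauchy case. The $a_j$ are Lipschitz functions of $x$, and $\partial a_j/\partial x_b$ is the indicator of $a_j=x_b$. The terms coming from the Vandermonde factor are combined by means of
\[
\frac{\sigma(x_b)(\zeta-x_c)-\sigma(x_c)(\zeta-x_b)}{x_b-x_c}=\sigma(\zeta)-\sigma_2(\zeta-x_b)(\zeta-x_c).
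\]
After multiplication by $m$ we obtain
\[
\mathbb E\big[\psi(a)(\cL-\Lambda_N)P\big]+m\sum_j\mathbb E\Big[\mathbf 1_{\kappa_j=1}\,\frac{\sigma(a_j)P(\zeta)}{\zeta-a_j}\,\partial_j\psi(a)\Big]=0 .
\]
By \eqref{labels} we may replace $m\mathbf 1_{\kappa_j=1}$ by $q$. Hence
\begin{equation}\label{pde}
(\cL-\Lambda_N)\Psi=q\sum_{j=1}^n\frac{\partial}{\partial a_j}\Big(\frac{\sigma(a_j)\,\Psi}{\zeta-a_j}\Big).
\end{equation}

Now consider the single ensemble $\ME_{\beta,N}(w)$. For $I=(i_1<\dots<i_n)$ in $\{1,\dots,N\}$, retain its points $a_j=x_{i_j}$, and let $\Psi^I(\zeta,a)\,da$ be the corresponding average of its characteristic polynomial. The same integration by parts, multiplied by $q$, gives \eqref{pde} for $\Psi^I$ directly. All these functions are sums of products of integrals \eqref{U} and elementary factors. We summarize the outcome as follows.

\begin{Proposition}\label{samepde}
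The function $\Psi$ and the $\binom Nn$ functions $\Psi^I$ solve \eqref{pde}. They are polynomials in $\zeta$ of degree $N$ with coefficients of Nilsson class, and they vanish at $\zeta=a_1,\dots,a_n$.
\end{Proposition}

For $\Psi$ the last property follows from \eqref{labels} with $\kappa=(1,\dots,1)$.

\section{The superposition identities. The proof of Theorems \ref{circ} and \ref{line}}\label{S6}

We first bound the number of solutions of \eqref{pde}. For $0\le N'\le N$ and $n'\ge0$, let $V(N',n')$ be the space of solutions of \eqref{pde}, with $(N',n')$ in place of $(N,n)$ and with the same $\cL$, having two properties. They are polynomials in $\zeta$ of degree at most $N'$ which vanish at $a_1,\dots,a_{n'}$. Their coefficients are finite sums of terms \eqref{nil} in the small variables $\xi_1=1/a_1$, $\xi_j=a_{j-1}/a_j$. After continuation along a fixed path, the functions of Proposition~\ref{samepde} lie in $V(N,n)$.

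We claim that
\begin{equation}\label{dim}
\dim V(N',n')\le\binom{N'}{n'}.
\end{equation}
For $n'=0$, a nonzero solution of degree $d$ has $\Lambda_d=\Lambda_{N'}$. Hence $d=N'$, and the dimension is at most one.

For $n'\ge1$, expand a nonzero $Y\in V(N',n')$ at $a_{n'}=\infty$,
\[
Y=\sum a_{n'}^{\,e}(\log a_{n'})^h\,Y_{e,h}(\zeta,a_1,\dots,a_{n'-1}).
\]
Take an exponent $e$ with the largest real part, and the largest $h$ with $Y_{e,h}\ne0$. Let $d$ be the degree of $Y_{e,h}$. We have $Y=(\zeta-a_{n'})\widetilde Y$ with $\deg\widetilde Y<N'$, and the leading terms of $Y$ are those of $-a_{n'}\widetilde Y$. So $d<N'$.

Put $\mathcal MY=\cL Y-q\sum_{j<n'}\partial_{a_j}\big(\sigma(a_j)Y/(\zeta-a_j)\big)$. On a polynomial of degree $d'$ vanishing at $a_1,\dots,a_{n'-1}$, this operator does not raise the degree, and it multiplies the coefficient of $\zeta^{d'}$ by $\Lambda_{d'}$. Since $\sigma(a_{n'})/(\zeta-a_{n'})=-\sigma_2a_{n'}+O(1)$, the terms of order $a_{n'}^e$ in \eqref{pde} give
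\[
(\mathcal M-\Lambda)Y_{e,h}=0,\qquad (\mathcal M-\Lambda)Y_{e,h-1}=-q\sigma_2\,h\,Y_{e,h},\qquad \Lambda=\Lambda_{N'}-q\sigma_2(e+1).
\]
The first equation forces $\Lambda=\Lambda_d$. So $e$ is a real number determined by $d$, different $d$ give different $e$, and $Y_{e,h}\in V(d,n'-1)$. The second equation forces $\deg Y_{e,h-1}\le d$, because the $\Lambda_{d'}$ are distinct. Its coefficient of $\zeta^d$ then gives $h=0$. Filtering $V(N',n')$ by the leading exponent and using induction, we get $\dim V(N',n')\le\sum_{d<N'}\binom d{n'-1}=\binom{N'}{n'}$. This is \eqref{dim}.

\medskip
We now identify $\Psi$ by its behavior at the two ends of the interval. Use the coordinate $u\in(0,1)$, where $u=x$ in the Jacobi case and $u=\varphi/2\pi$ in the Cauchy case. Let $u_1<\dots<u_T$ be the points of the single ensemble, or of the union with all its labels fixed. Put $s_k=u_k/u_{k+1}$, where $u_{T+1}=1$. The law of the $s_k$ is bounded above by a constant times
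\begin{equation}\label{prod}
\prod_ks_k^{Q_k}\,\frac{ds_k}{s_k},
\end{equation}
and it is bounded below by a positive constant times \eqref{prod} on the set where all $s_k\le1/2$. Here $Q_k$ is the total degree of the factors involving only $u_1,\dots,u_k$ and the point $u=0$, the differentials included. It is strictly increasing in $k$. If we set $\lambda_0=2m$ in the Cauchy case, then for the single ensemble
\[
Q_k=Q(k):=k(\lambda_0/q-1)+\theta k(k-1),\qquad\text{so that}\qquad Q(qj)=(\lambda_0-m)j+pqj^2 .
\]
For the union, suppose that $K$ of the first $k$ points have label 1 and $L$ have label 2. Then
\[
Q_k=k(\lambda_0/m-1)+\theta_1K^2+\theta_2L^2+(1-\chi)(\theta_1K-\theta_2L),
\]
where $\chi=1$ in the Jacobi case and $\chi=0$ in the Cauchy case. For $k=mj$ write $K=qj+d$ and $L=pj-d$ with $d\in\mathbb Z$. This gives
\begin{equation}\label{Qineq}
Q_{mj}=Q(qj)+d^2+(1-\chi)d\ \ge\ Q(qj).
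\end{equation}

Let $\mathbb P$ and $\mathbb P^I$ be the laws of the retained points. Their densities are the coefficients of $\zeta^N$ in $\Psi$ and $\Psi^I$. For $b_1,\dots,b_n>0$ consider, in the coordinate $u$ and with $a_{n+1}=1$, the event
\[
B_\varepsilon=\big\{a_j/a_{j+1}<\varepsilon^{b_j},\ j=1,\dots,n\big\}.
\]
The ratios $a_j/a_{j+1}$ are products of the $s_k$ over disjoint blocks of consecutive indices. In each block the first exponent $Q_k$ is strictly the smallest. So \eqref{prod} and \eqref{Qineq} give, as $\varepsilon\to0$,
\begin{equation}\label{size}
\mathbb P^I(B_\varepsilon)\asymp\varepsilon^{\sum_jb_jQ(i_j)},\qquad \mathbb P(B_\varepsilon)=O\big(\varepsilon^{\sum_jb_jQ(qj)}\big).
\end{equation}

For $b$ outside finitely many hyperplanes, the exponents $\sum_jb_jQ(i_j)$ are distinct. Therefore the $\Psi^I$ are linearly independent, and by \eqref{dim} they form a basis of $V(N,n)$. Thus $\Psi=\sum_Ic_I\Psi^I$ and $\mathbb P=\sum_Ic_I\mathbb P^I$. Suppose $c_I\ne0$. Terms of distinct orders cannot cancel, so \eqref{size} gives $\sum_jb_j(Q(i_j)-Q(qj))\ge0$ for all generic positive $b$. Hence $i_j\ge qj$ for every $j$. The same argument after the reflection $u\mapsto1-u$ gives $N+1-i_j\ge q(n+1-j)$, that is, $i_j\le qj$. Only $I=(q,2q,\dots,nq)$ remains, and $c_I=1$ by comparison of total masses. We have proved the following.

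\begin{Proposition}\label{ident}
In the Jacobi case with $\lambda_0,\lambda_1\ge2m$ and in the Cauchy case \eqref{cauchy}, one has $\Psi=\Psi^{(q,2q,\dots,nq)}$. In particular \eqref{mainline} holds.
\end{Proposition}

To finish the proof of Theorem~\ref{line}, observe that expectations of bounded functions of the retained points and their labels are analytic in $\lambda_0,\lambda_1>\max(p,q)$. This gives the whole Jacobi case. The Laguerre case follows by substituting $x/\lambda_1$ for $x$ and letting $\lambda_1\to\infty$. The Gaussian case follows by substituting $\frac12+x/\sqrt{8\lambda_0}$ for $x$ and letting $\lambda_0=\lambda_1\to\infty$. In both limits the three ensembles converge in total variation.

We turn to Theorem~\ref{circ}. It is trivial when one point is retained, so let there be $n+1\ge2$ retained points $t_0,\dots,t_n$, where $t_0$ is the chosen starting point. Apply Proposition~\ref{key} on the circle with $\nu=0$ and any $j\in\{0,\dots,n\}$. Give every other node the exponents $(2\theta_1,0)$ or $(0,2\theta_2)$ according to its label, and take $K=q(n+1)-n_+$, $L=p(n+1)-n_-$. Then \eqref{hyp} holds and $\nu+n_0=1$. As in the derivation of \eqref{labels}, the $n+1$ labels are independent of each other and of the positions, with the stated probabilities.

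In particular, conditioning on $t_0$ having label 1 does not change the law of the positions. By rotation invariance we may also take $t_0=0$ on both sides of \eqref{main}. What remains is the Cauchy case of Proposition~\ref{ident}. This proves Theorem~\ref{circ}.

\section{Tracy--Widom functions. The proof of Theorem \ref{edge}}\label{S7}

In the Gaussian case $w=e^{-x^2/(2q)}$ and $w_1=w_2=e^{-x^2/(2m)}$. After division of the points by $\sqrt p$, $\sqrt p$ and $\sqrt q$ respectively, the three weights become $e^{-\beta x^2/4}$, $e^{-\beta_1x^2/4}$ and $e^{-\beta_2x^2/4}$. Put $T=pq(n+1)$. The three ensembles have $T/p-1$, $T/p-1$ and $T/q$ points, so their edges are all at $2\sqrt T+O(T^{-1/2})$. By \cite{RRV}, under the common rescaling
\[
x\mapsto T^{1/6}\big(x-2\sqrt T\big)
\]
their largest points converge to $p^{2/3}\Airy_\beta$, $p^{2/3}\Airy_{\beta_1}$ and $q^{2/3}\Airy_{\beta_2}$. The $k$ largest points of a union depend continuously on the $k$ largest points of its two components. Hence \eqref{mainline} yields \eqref{mainedge}.

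The labels also pass to the limit, because the two independent limiting processes have almost surely no common point. For this it suffices that the law of each eigenvalue of $H_\beta$ has no atoms. Condition on the bridge of $b$ over $[0,1]$ and on its increments after time 1. Increasing the Gaussian variable $b(1)$ then adds a positive constant to the potential on $[0,1]$. This increases each eigenvalue strictly, since no eigenfunction vanishes on an interval. So there are no atoms.

Finally, \eqref{bil1} equates the distribution functions of the largest retained points on the two sides of \eqref{mainedge}. The sum in \eqref{bil2} is the probability that the $m$-th largest point of the union lies in $dt$ and has label 1. It therefore equals $q/m$ times the law of that point. This proves Theorem~\ref{edge}.

\section{Asymptotics of cluster probabilities. The proof of Theorem \ref{conv}}\label{S8}

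Consider $\CE_{2\vartheta,N}$ and a fixed arc of length $\varepsilon$. As $\varepsilon\to0$, the probability that the arc contains exactly $K=N-L$ points is asymptotic to $C\,\varepsilon^{K+\vartheta K(K-1)}$. The integrals of Dyson, Selberg and Morris \cite[Ch.~4]{ForBook} give
\begin{multline*}
C=\frac{N!\,\Gamma(1+\vartheta)^N}{(2\pi)^K\,\Gamma(1+\vartheta N)}\cdot\prod_{j=0}^{K-1}\frac{\Gamma(1+j\vartheta)^2\,\Gamma((j+1)\vartheta)}{\Gamma(2+(K+j-1)\vartheta)\,\Gamma(\vartheta)}\\
\times\prod_{j=0}^{L-1}\frac{\Gamma(1+2\vartheta K+j\vartheta)\,\Gamma((j+1)\vartheta)}{\Gamma(1+\vartheta K+j\vartheta)^2\,\Gamma(\vartheta)} .
\end{multline*}
Let $N\to\infty$ with $L$ fixed. By Stirling's formula, up to a quadratic polynomial in $J$ and a bounded error,
\[
\sum_{j=1}^J\log\Gamma(a+j\vartheta)\quad\text{equals}\quad\Big(\frac{(a+J\vartheta+(\vartheta-1)/2)^2}{2\vartheta}-\frac{\vartheta+\vartheta^{-1}}{24}\Big)\log J .
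\]
The three factors of $C$ therefore contribute to the coefficient of $\log N$ the amounts
\[
(1-\vartheta)N,\qquad -(1-\vartheta)K+\frac{\vartheta+\vartheta^{-1}-3}4,\qquad -\frac{L+\vartheta L(L-1)}2 .
\]
Hence, for some constants $c_1,c_2$,
\begin{equation}\label{omega}
\log C=c_2N^2+c_1N+\omega(\vartheta,L)\log N+O(1),\qquad \omega(\vartheta,L)=\frac{L(1-\vartheta-\vartheta L)}2+\frac{\vartheta+\vartheta^{-1}-3}4 .
\end{equation}

Now assume the hypothesis of Theorem~\ref{conv}. Write $\beta_i=2\theta_i$, $\beta=2\theta$ and $m=k_1+k_2$, without assuming \eqref{par}. For $j<n$ we compare the probabilities that the arc contains at least $j+1$ retained points. On the left-hand side this requires at least $mj+1$ points in the arc, and given exactly $mj+1$ points it has probability $1/m$. The right-hand side is similar. Equating the powers of $\varepsilon$, we get
\begin{equation}\label{expo}
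mj+\min\sum_{i=1,2}\theta_iK_i(K_i-1)=rj+\theta\,rj(rj+1),
\end{equation}
where the minimum is over integers $0\le K_i\le k_in$ with $K_1+K_2=mj+1$.

Let $j\to\infty$, first with $n$ so large that the upper constraints are void, and then with $n=j+1$. The coefficients of $j^2$ give
\begin{equation}\label{cs}
\frac{m^2}{\theta_1^{-1}+\theta_2^{-1}}=\theta r^2=\theta_1k_1^2+\theta_2k_2^2 .
\end{equation}
This is the case of equality in the Cauchy--Schwarz inequality. So $\theta_1k_1=\theta_2k_2=:c$, and $cm=\theta r^2$. Put $K_i=k_ij+d_i$, where $d_1+d_2=1$. The sum in \eqref{expo} becomes $cmj^2+\sum_i\theta_id_i(d_i-1)$, which is minimal exactly for $(d_1,d_2)=(1,0)$ and $(0,1)$. Thus \eqref{expo} reduces to $m=r+\theta r$. Therefore $q:=r$ and $p:=\theta r=m-r$ are positive integers, $\theta=p/q$ and $c=pq/m$.

Finally, take $j=n-1$, equate the coefficients of the leading power of $\varepsilon$, and let $n\to\infty$. On the left there are two positive terms, with $(k_1-1,k_2)$ and $(k_1,k_2-1)$ points outside the arc. By \eqref{omega}, the logarithm of each has the same coefficient of $\log n$, namely
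\[
\frac{m-pq-1}2+\frac{\theta_1+\theta_2+\theta_1^{-1}+\theta_2^{-1}-6}4 ,
\]
and so does the logarithm of their sum. On the right the coefficient is
\[
\omega(\theta,q-1)=\frac{m-pq-1}2+\frac{\theta+\theta^{-1}-3}4 .
\]
By \eqref{cs}, $\theta_1^{-1}+\theta_2^{-1}=m^2/(pq)=\theta+\theta^{-1}+2$. The two coefficients are therefore equal only if $\theta_1+\theta_2=1$. Since $\theta_i=c/k_i$, this means $k_1k_2=cm=pq$. Together with $k_1+k_2=p+q$ it gives $\{k_1,k_2\}=\{p,q\}$. If $k_1=q$, then $\theta_1=p/m$ and $\theta_2=q/m$. This proves Theorem~\ref{conv}.

\section{Open questions}

We close with three problems raised by these results.
\begin{enumerate}
\item Our proof compares densities. It would be valuable to realize \eqref{mainline} by a construction on tridiagonal matrices, or \eqref{mainedge} by an explicit coupling of the three stochastic Airy operators, in a way which explains the independence of the labels. The corresponding question for \eqref{For} is raised in \cite{For09} and in \cite[Question~6]{Vi}.

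\item Theorem~\ref{conv} concerns unions of two ensembles. We do not know whether there is any identity of this form involving three or more.

\item Equations \eqref{bil1} and \eqref{bil2} are analogous to the blow-up equations of orders zero and one. The theory in \cite{BFL,NY} contains bilinear relations of higher order as well. One would like to derive their counterparts for the functions $E_\beta(k;t)$, and to see whether the resulting system determines these functions.
\end{enumerate}

\end{document}
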